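# On-Off Systems with Strategic Customers: Optimal Policies Beyond Exhaustive and Cyclic Service

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Liu and Yan (2025) study a fluid server shared by $n$ queues whose customers balk at long waits. Among policies that are exhaustive and follow a fixed cycle, they compute an optimal one and show that it stays beyond clearance at no more than one queue. We remove both restrictions. For a fixed cycle, we show that a one-exception structure holds for an optimum over all policies, and we compute it in $O(n\log n)$ operations. When the order of visits is free, this structure fails, and the worst-case loss from cyclic service is exactly a factor of $n/2$. Our main result is a polynomial-time approximation scheme for the optimum over all policies, for arbitrary rates, rewards, patience and switchover times. Exact optimization is PSPACE-hard. Unless P = NP, the scheme can be neither made fully polynomial nor extended to switchover times that depend on both origin and destination.

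## 1. Introduction

A traffic signal or a shared machine attends to one queue at a time and loses time whenever it switches. If customers go elsewhere when they foresee a long wait, the server's schedule determines how much demand it receives.

Sun, Liu and Yan (2025), henceforth SLY, introduced a fluid model of this situation. Their main result (Theorems 4 and 5) concerns policies with two restrictions:

1. service is *exhaustive*, so the server departs only from an empty queue;
2. service is *cyclic*, so every queue receives one visit per round, in a fixed order.

Within this class, evaluated at periodic equilibria, some optimal policy stays beyond clearance at no more than one queue, and it can be found in at most $2n$ steps. For predetermined cyclic durations that need not be exhaustive, SLY give a linear program. They describe its solution when the service rates are equal.

We ask what the planner can achieve without these restrictions. We first derive a formula for equilibrium throughput that holds for every schedule and every initial backlog, with no periodicity assumption (Lemma 1).

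In the *cyclic regime* we keep only the second restriction. Some optimal policy then either passes over a queue or serves it exactly to clearance, with at most one exception. It can be found in $O(n\log n)$ operations (Theorem 1).

In the *free-order regime* we drop both restrictions. This can multiply the reward by a factor arbitrarily close to $n/2$, and it can force the server to stay beyond clearance at two queues (Theorem 4). Our main result is that, for every fixed $\varepsilon>0$, a policy earning a fraction $1-\varepsilon$ of the unrestricted optimum can be computed in polynomial time (Theorem 2). Three hardness results show where this guarantee stops (Theorem 3).

**Organization of the Paper.** Section 2 discusses earlier work, and Section 3 gives the model and the throughput formula. Sections 4 and 5 treat the two regimes, and Section 6 lists open questions. Appendix A contains auxiliary results and Appendix B the proofs.

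## 2. Related Work

Queues with strategic joining go back to Naor (1969); see Hassin and Haviv (2003). The closest work to ours is SLY, whose model we use. Two other lines of research are relevant.

*Polling Systems.* Lan and Olsen (2006) derive fluid bounds and heuristics for production systems with setups. Kim and Van Oyen (2000) give a heuristic for finite buffers with lost customers. Hu, Dong and Perry (2020) optimize holding costs for a prescribed order of visits. These papers do not give approximation guarantees for choosing the order when customers are lost. The constraints in our throughput formula are the burstiness constraints of Cruz (1991).

*Periodic Scheduling.* Kleinberg and Immorlica (2018) give an approximation scheme for recharging bandits, where each action takes one time unit and its reward is concave in the time since its last use. We borrow three ideas from them: discarding intermediate scales, enumerating short frames, and interleaving randomly shifted arithmetic progressions. In our problem the planner chooses the visit lengths, and a visit to one queue may far outlast the patience of another. The lengths can range over an unbounded number of scales, which requires a different decomposition.

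The pinwheel problem (Holte et al. 1989) asks whether unit tasks can be scheduled so that task $i$ appears in every $a_i$ consecutive slots. Kleinberg and Mishra (2026) prove NP-hardness and give an approximation scheme. Fotakis et al. (2026) prove PSPACE-completeness, which Ho and Ouaknine (2015) had established for a version with travel times. Theorem 3(i) is a short reduction from the theorem of Fotakis et al. Theorem 3(ii) uses a quantitative form of the observation of Holte et al. that schedules of density one are rigid.

## 3. Model and Preliminaries

There are $n\ge2$ first-come-first-served queues. Queue $i$ has arrival rate $\lambda_i>0$, service rate $\mu_i>0$, waiting patience $\theta_i>0$ and reward $r_i>0$ per customer. Leaving it takes a switchover time $\tau_i\ge0$, and $\bar\tau:=\sum_i\tau_i>0$. Put $\rho_i=\lambda_i/\mu_i$ and $w_i=r_i\lambda_i$. In complexity statements the data are rationals written in binary.

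A *visit* $(i,\ell)$ keeps queue $i$ on for a time $\ell\ge0$ and then spends $\tau_i$ switching. Its *length* is $\ell+\tau_i$. A *schedule* is a sequence of visits filling $[0,\infty)$, with finitely many in any bounded interval. It may end with an infinite visit.

Let $M_i(t)$ be $\mu_i$ times the on-time of queue $i$ in $[0,t]$. Let $J_i(t)$ and $D_i(t)$ be the masses that join and are served in $[0,t]$. The queue length is $q_i=q_i(0)+J_i-D_i\ge0$, and a customer arriving at time $t$ would wait
$$W_i(t)=\inf\{v\ge0:\ M_i(t+v)-M_i(t)>q_i(t)\}.$$
For periodic cyclic schedules this is the waiting time in Lemma 1 of SLY.

**Definition 1 (Equilibrium Outcome).** Lipschitz functions $J_i,D_i$ form an equilibrium outcome if, almost everywhere:

1. $0\le D_i'\le M_i'$, with $D_i'=M_i'$ where $q_i>0$;
2. $0\le J_i'\le\lambda_i$, with $J_i'=\lambda_i$ where $W_i<\theta_i$ and $J_i'=0$ where $W_i>\theta_i$.

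The *reward* is $\limsup_{t\to\infty} t^{-1}\sum_i r_iD_i(t)$, and $\mathrm{OPT}$ is its supremum over schedules. A state-dependent policy realizes some schedule in equilibrium, and an infinitesimal customer cannot alter it. Optimizing over schedules therefore covers such policies, as SLY observe in their Section 5.3.

A *word* $\omega$ is a finite sequence of visits and idle blocks, and $|\omega|$ is its total length. Suppose its visits to queue $i$ start at times $t_1\le t_2\le\cdots$ and have on-times $\ell_1,\ell_2,\dots$. Define
$$F_i(\omega)=\max\Big\{\sum_k a_k:\ \ 0\le a_k\le \frac{\ell_k}{\rho_i},\quad \sum_{k=p}^{p'}a_k\le t_{p'}+\ell_{p'}-t_p+\theta_i\ \ (p\le p')\Big\}, \tag{1}$$
and $R(\omega)=\sum_iw_iF_i(\omega)$. We call $a_k$ the *credit* of visit $k$.

**Lemma 1 (Equilibrium Throughput).** *Every schedule has an equilibrium outcome from every initial backlog. Let $\omega_t$ be the schedule cut at time $t$. In every equilibrium outcome,*
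$$|D_i(t)-\lambda_iF_i(\omega_t)|\le q_i(0)+\lambda_i\theta_i .$$

Thus the reward depends only on the schedule. Suppose that during $[0,t]$ queue $i$ is on for a fraction $x_i$ of the time and is visited at frequency $g_i$. By Lemma 1, the *share* $s_i=D_i(t)/(\lambda_it)$ satisfies
$$s_i\le\min\{x_i/\rho_i,\ x_i+\theta_ig_i,\ 1\}+o(1)\qquad(t\to\infty). \tag{2}$$

**Lemma 2 (Operations on Words).**

*(i) No $F_i$ decreases if we insert idle time or a visit between two entries, lengthen a visit, or split a visit into two with the same total on-time.*

*(ii) $F_i(\omega\omega')\le F_i(\omega)+F_i(\omega')$. Equality holds if the on-times of queue $i$ in $\omega$ and in $\omega'$ are at least $\theta_i$ apart.*

*(iii) Suppose $\omega$ ends with idle time at least $\theta_i$ for every queue $i$ that it visits. Then some periodic schedule has reward at least $R(\omega)/|\omega|$.*

## 4. Cyclic Regime

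A schedule is *cyclic* if it visits $1,2,\dots,n,1,2,\dots$ in turn. On-times may change from round to round. They may also be zero, in which case the switchover is still paid. In this section we assume $\rho_i<1$, as in the main text of SLY.

For a cycle of length $C$, define the *clearing time*
$$\ell_i^\circ(C)=\min\{\rho_iC,\ c_i\},\qquad c_i=\frac{\rho_i\theta_i}{1-\rho_i}.$$
By Corollary 1 of SLY, a periodic on-time $\ell_i$ has a positive post-clearance duration exactly when $\ell_i>\ell_i^\circ(C)$.

**Theorem 1 (Structure of an Optimal Cyclic Policy).** *Among all cyclic schedules, either staying forever at a queue with the largest $w_i$ is optimal, or some optimal schedule repeats one cycle, of length $C$, whose on-times satisfy the following.*

*(i) With at most one exception, every queue has $\ell_i=0$ or $\ell_i=\ell_i^\circ(C)$.*

*(ii) If $\ell_i>0$, then $\ell_k\ge\ell_k^\circ(C)$ for every $k$ with $r_k\mu_k>r_i\mu_i$.*

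*Such an optimum can be computed in $O(n\log n)$ arithmetic operations.*

Hence at most one queue is served beyond clearance, even when non-exhaustive and time-varying policies compete. The index $r_i\mu_i$ decides which queues are served at all.

## 5. Free-Order Regime

We now allow all schedules and all $\rho_i>0$.

### 5.1. Near-Optimal Policies

**Theorem 2 (Approximation Scheme).** *For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm returns a number $v\ge(1-\varepsilon)\mathrm{OPT}$ and a description of a periodic schedule whose reward is at least $v$.*

The period may contain exponentially many visits. The description is a program that produces each successive visit or idle block in polynomial time. The server spends idle blocks at its current queue.

The difficulty is that visits block queues with short patience, while short visits to patient queues can fill gaps left by others. This can happen at many time scales, each contributing little reward. We group the scales into boundedly many levels of two kinds. A *narrow* level spans few scales, so its patterns can be enumerated. A *thin* level may span any number of scales, but its visits occupy very little time. Queues whose patience lies in a thin level can therefore be scheduled as if those visits were instantaneous.

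Let $\varepsilon\le1/8$ be a power of two. It suffices to obtain the ratio $1-O(\varepsilon)$. Here and in the proof of Theorem 2, $O(\cdot)$ hides only absolute constants.

*Jobs.* By Lemma 4 in Appendix A, we may assume that all $\tau_i>0$ and that every visit is a *job*. This means that its length is a multiple of $\varepsilon2^{\lfloor\log_2\tau_i\rfloor}$ in $(\tau_i,2\tau_i/\varepsilon]$. Each queue has at most $k_0=4/\varepsilon^2$ job lengths. Its *size scale* is $\lfloor\log_2\tau_i\rfloor$ and its *patience scale* is $\lfloor\log_2\max\{\tau_i,\theta_i\}\rfloor$.

*Levels.* For an integer $K\ge9$, put
$$\eta=\varepsilon2^{-K},\quad N=\frac{2^{K+1}}{\varepsilon\eta^2},\quad \Lambda=\frac{N4^N}{\eta},\quad \delta=\frac{\varepsilon^2}{\Lambda^K},\quad m=2K+1+\frac6\delta .$$
Let $\xi$ be the largest power of two not exceeding $\varepsilon/m$, so that $\xi\le\eta$. Let $G=G(\varepsilon,K)$ be a large integer, fixed in the proof of Proposition 1.

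A *level system* for $K$ consists of integer intervals $I_h=[\alpha_h,\beta_h]$, $1\le h\le\bar h\le m$, with $\alpha_{h+1}\ge\beta_h+G$. Each is labelled narrow or thin. At most $K$ are narrow, and each narrow level contains at most $K$ integers.

**Lemma 3 (Levels).** *There is a computable $K^*=K^*(\varepsilon)$ with the following property. For every finitely supported measure $\nu$ on $\mathbb Z$ of mass at most $3$, there are a level system for some $K\le K^*$ and a set $Z$ with $\nu(Z)\le4\varepsilon$ such that:*

*(i) the levels cover $\operatorname{supp}\nu\setminus Z$ and lie within distance $K$ of the convex hull of $\operatorname{supp}\nu$;*

*(ii) $\nu(I_h\setminus Z)\le\delta$ for every thin level.*

Given a level system, we keep only the queues whose two scales both lie in levels. These are the *size level* and the *patience level* of the queue and of its jobs. Put $\alpha_{\bar h+1}=\beta_{\bar h}+G$, $b_0=0$, and
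$$u_h=\eta2^{\alpha_{h+1}},\qquad b_h=2^{\beta_h+2}/\varepsilon .$$
The number $b_h$ bounds every job length of size level at most $h$, and every $\theta_i$ of patience level at most $h$.

An *$h$-word* consists of idle blocks and jobs of size level at most $h$. A job in it is *internal* if its patience level is at most $h$, and *external* otherwise. Let $R_h$ be the part of $R$ earned by internal jobs.

The jobs of a thin size level form one *class*. Those of a narrow size level form one class per length. There are at most $\Delta=mN$ classes. The *load* of a collection of jobs is the vector of their total lengths by class, and $\operatorname{ext}(\omega)$ is the load of the external jobs of $\omega$.

An $h$-word is *admissible* if:

- it ends with idle time at least $b_h$; and
- for every thin level $h'\le h$, its jobs of size level $h'$ have total length at most $\delta_h$ times its total idle time.

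Here $\delta_h=\varepsilon\Lambda^{-k(h)}$, where $k(h)$ is the number of narrow levels among $1,\dots,h$.

**Definition 2 (Module).** An *$h$-module* is a randomized procedure whose input is a finite collection of external jobs of size level at most $h$. It outputs an $h$-word $\omega$ whose external jobs are exactly the input. The word has length at least $u_h$ and ends with idle time $b_h$. A triple $(d,L,V)$ is a *certificate* for the module if, on every input with load $y$,
$$\mathbb E\,R_h(\omega)\ge V,\qquad \mathbb E\,|\omega|\le L+\|(y-d)^+\|_1 .$$

Thus a module earns $V$ in time $L$ and has room for a load $d$ from higher levels.

**Proposition 1 (Few Modules Suffice).** *Fix a level system and $0\le h\le\bar h$. In polynomial time one can list $h$-modules with certificates such that, for every admissible $h$-word $\omega$, some listed certificate satisfies*
$$d\ge\frac{u_h}{|\omega|}\operatorname{ext}(\omega),\qquad V\ge(1-2\varepsilon)\frac{u_h}{|\omega|}R_h(\omega),\qquad L\le\kappa_hu_h . \tag{3}$$
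*Here $\kappa_0=1$, and $\kappa_h/\kappa_{h-1}$ is $1+O(\eta)$ for a narrow level and $1+O(\xi)$ for a thin one.*

Since $K\eta\le\varepsilon$ and $m\xi\le\varepsilon$, we have $\kappa_{\bar h}=1+O(\varepsilon)$.

**Algorithm 1 (Computing a Near-Optimal Policy).**

1. Enumerate all $K\le K^*$ and all level systems within distance $K$ of the range of scales of the instance.
2. For each system, compute the lists of Proposition 1 for $h=0,\dots,\bar h$.
3. Among all top-level modules, select one that maximizes $V/L$, and set $v=V/L$.
4. Return the schedule that runs this module on the empty input, cycling through all values of its random seed.

### 5.2. Computational Limits

**Theorem 3 (Hardness).** *The following hold even when $r_i=\lambda_i=1$ and all service rates are equal.*

*(i) Deciding whether $\mathrm{OPT}$ equals the first-best reward $n$ is PSPACE-hard.*

*(ii) Unless P = NP, $\mathrm{OPT}$ cannot be approximated within $1-\varepsilon$ in time polynomial in the input length and $1/\varepsilon$.*

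*(iii) Suppose the switchover time is a symmetric function $\tau_{ij}\in\{1,2\}$ of origin and destination. Then there is no polynomial-time approximation scheme unless P = NP.*

With a fixed cycle, letting switchover times depend only on the origin loses no generality. With a free order it is a real feature of the model, and part (iii) shows that Theorem 2 does not extend to general switchover matrices.

### 5.3. Connection to the Cyclic Regime

Let $\mathrm{CYC}$ be the supremum of the rewards of cyclic schedules when the planner may also choose the subset of queues and their order. It bounds the reward of every policy considered by SLY.

**Theorem 4 (The Cost of Cyclic Service).**

*(i) For every $n\ge2$, the supremum of $\mathrm{OPT}/\mathrm{CYC}$ over $n$-queue instances is exactly $n/2$.*

*(ii) There is a four-queue instance in which outcomes that stay beyond clearance at no more than one queue have reward bounded away from $\mathrm{OPT}$.*

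The one-exception property of SLY therefore survives the removal of exhaustiveness but not the removal of the cyclic order.

## 6. Closing Remarks

For a fixed cycle, the optimum over all policies has a simple form and is easy to compute. For a free order, it is hard to compute exactly but can be approximated to any fixed accuracy.

Theorem 2 is a complexity result. Our bound on the degree of its polynomial is non-elementary in $1/\varepsilon$, so Algorithm 1 is not practical. We do not know whether the degree can be made independent of $\varepsilon$. We also leave open the best approximation ratio for general switchover matrices.

# Appendix

## A. Auxiliary Results

Spread each credit uniformly over its on-time. The second family of constraints in (1) is then equivalent to
$$\text{credit of queue $i$ in }[s,t]\ \le\ t-s+\theta_i\qquad\text{for all }s\le t. \tag{A.1}$$
Indeed, the credit minus $t-s$ is piecewise linear in $s$ and $t$. A positive maximum is attained with $s$ at the start of an on-time and $t$ at the end of one.

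**Lemma 4 (Rounding).** *After each zero switchover time is raised to a suitable positive number, there are arbitrarily long words $\omega$, all of whose visits are jobs, with $R(\omega)\ge(1-O(\varepsilon))\,\mathrm{OPT}\,|\omega|$. Here $\mathrm{OPT}$ refers to the original instance. Every word of the modified instance gives a word of the original with the same length and reward.*

*Proof.* For the last claim, treat the extra switchover time as idle time. By Lemma 1, the original instance has words of arbitrarily large length $T$ with $R\ge(1-\varepsilon)\mathrm{OPT}\,T$.

Let $\theta_-=\min_i\theta_i$, and let $\tau_+$ be the least positive switchover time. Cut each maximal run of zero-switchover visits into pieces of length $\varepsilon\theta_-/2$, the last possibly shorter. Within each piece, regroup the on-time into one visit per queue. No credit moves by more than $\varepsilon\theta_-/2$, so (A.1) holds after all credits are divided by $1+\varepsilon$.

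There are at most $2T/(\varepsilon\theta_-)+T/\tau_++1$ pieces. Raising the zero switchover times to $(\varepsilon/n)\min\{\varepsilon\theta_-/2,\tau_+\}$ therefore adds $O(\varepsilon T)$ to the length when $T$ is large.

Next split each visit $(i,\ell)$ into at most $1+\varepsilon\ell/\tau_i$ visits with on-times at most $\tau_i/\varepsilon$. Lengthen each by at most $\varepsilon\tau_i$ to make it a job. This adds at most $2\varepsilon(\ell+\tau_i)$ to the length and loses no reward, by Lemma 2(i). ∎

**Lemma 5 (Selection).** *Suppose each queue has a list of plans, including an empty one. Each plan has a value and a nonnegative load vector of fixed dimension. Given a budget $z\ge0$ and $\zeta>0$, one can choose one plan per queue so that:*

- *the total load is at most $z+\zeta$ in each coordinate; and*
- *the total value is at least that of every choice with load at most $z$.*

*The running time is polynomial in the input length and $\|z\|_\infty/\zeta$.*

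*Proof.* Round all loads down to multiples of $\zeta/n$. Then apply the standard knapsack dynamic program, which stores the best value for each rounded total load at most $z$. ∎

We also use the **Shapley–Folkman lemma** (Starr 1969): for sets $X_j\subset\mathbb R^k$, every point of a finite sum $\sum_j\operatorname{conv}X_j$ can be written as $\sum_jx_j$ with $x_j\in\operatorname{conv}X_j$ for all $j$, and $x_j\in X_j$ for all but at most $k$ indices.

## B. Proofs

### B.1. Proofs in Section 3

**Proof of Lemma 1.** We drop the index $i$. Put $B(t)=M(t+\theta)-M(t)$. Then $W(t)<\theta$ exactly when $q(t)<B(t)$, and $q(t)>B(t)$ implies $W(t)>\theta$.

*Existence.* Let customers join at rate $\lambda$ when $q<B$, at rate $0$ when $q>B$, and at rate $\min\{\lambda,M'(t+\theta)\}$ when $q=B$. In the last case, either the queue is on just after $t+\theta$, so that $W(t)=\theta$, or nobody joins. The rule thus satisfies Definition 1. On each interval where $M'(t)$ and $M'(t+\theta)$ are constant, it produces a path with finitely many linear pieces.

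*Upper bound.* A customer who joins is served within time $\theta$. Hence those who join after time $0$ and are served in $[s,t]$ arrived in $[s-\theta,t]$. Their masses in the successive visits, divided by $\lambda$, are feasible credits in (1). So $D(t)\le q(0)+\lambda F(\omega_t)$.

*Lower bound.* Take optimal credits for the word in question, and let $Y(t)$ be $\lambda$ times the credit in $[0,t]$. Then $Y'\le M'$, and $Y(t)-Y(s)\le\lambda(t-s+\theta)$ by (A.1). We show that $E=D-Y\ge-\lambda\theta$ at all times.

Call $t$ *slack* if it is interior to an on-time and $q(t)=0$. Outside the slack times, $E'\ge0$ almost everywhere. By continuity and induction on $\lceil t/\theta\rceil$, it suffices to prove the following for each slack $t$: either $E(t)\ge-\lambda\theta$, or $E(t)\ge E(s)$ for some $s\le t-\theta$.

If $q<B$ throughout $[0,t]$, then everyone has joined, and $D(t)\ge\lambda t\ge Y(t)-\lambda\theta$.

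Otherwise, let $s\le t$ be the last time with $q(s)\ge B(s)$. Since $q(t)=0$, we have $q(s)\le M(t)-M(s)$, and so $M(s+\theta)\le M(t)$. As $M$ increases just after $t$, this forces $s+\theta\le t$. Everyone joins during $(s,t]$, so
$$D(t)-D(s)=q(s)+\lambda(t-s)\ge\big[Y(s+\theta)-Y(s)\big]+\big[Y(t)-Y(s+\theta)\big].$$
Thus $E(t)\ge E(s)$. ∎

**Proof of Lemma 2.** (i) These operations only move credited instants apart, which preserves (A.1).

(ii) Feasible credits restrict to feasible credits on each part. Conversely, let $t'$ be the end of the last on-time in $\omega$, and let $s'\ge t'+\theta_i$ be the start of the first in $\omega'$. Combine feasible credits for the two parts. An interval $[s,t]$ meeting both has credit at most $(t'-s+\theta_i)+(t-s'+\theta_i)\le t-s+\theta_i$.

(iii) Repeat $\omega$, and add each idle block to the on-time of the preceding visit. The distances between starting times are unchanged, so the credits remain feasible. Now apply (ii) and Lemma 1. ∎

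### B.2. Proofs in Section 4

**Proof of Theorem 1.** For $g\in[0,1/\bar\tau]$, define
$$H(g)=\max\Big\{\sum_iw_i\min\{x_i/\rho_i,\ x_i+\theta_ig,\ 1\}:\ x\ge0,\ \sum_ix_i=1-\bar\tau g\Big\}.$$
This function is concave and piecewise linear. Maximizing it is a reformulation of the linear program of SLY.

*Optimality.* In a cyclic schedule, the numbers of visits to any two queues differ by at most one. Passing to convergent subsequences in (2) shows that the reward is at most $\max H$.

Conversely, let $(x,g)$ be feasible with $g>0$, and use the cycle length $C=1/g$ and on-times $\ell_i=x_iC$. The credit $\min\{\ell_i/\rho_i,\ell_i+\theta_i,C\}$ per visit is feasible in (1), so $H(g)$ is attained. The value $H(0)=\max_iw_i$ is attained by staying at one queue.

*Structure.* Let $g$ be the largest maximizer of $H$, and suppose $g>0$. We claim that no optimal $x$ has
$$x_i>\rho_i\quad\text{and}\quad x_i+\theta_ig\ge1 \tag{B.1}$$
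for some $i$. Otherwise, decrease $\ell_i$ and $C$ by the same small amount. Queue $i$ keeps share $1$, and no other share decreases. This increases $g$, a contradiction.

For fixed $g$, the term of queue $i$ is concave in $x_i$ and has three pieces:

- a piece of slope $r_i\mu_i$ and length $\min\{\rho_i,c_ig\}=g\,\ell_i^\circ(C)$;
- a piece of slope $w_i$ and length $\big(1-\theta_ig/(1-\rho_i)\big)^+$;
- a piece of slope $0$.

Filling all pieces in order of decreasing slope gives an optimal $x$ with at most one partly filled piece. Completing a nonempty second piece, or entering a third piece, would give (B.1). Hence every completed nonempty piece is a first piece. This proves (i) and (ii).

*Computation.* Sort the $2n$ positive slopes. Each evaluation of $H$ then takes $O(n)$ operations. Sort the distinct points $0$, $1/\bar\tau$ and $(1-\rho_i)/\theta_i$ that lie in the domain. By concavity, binary search finds the last of them with the greatest value of $H$. The largest maximizer lies in one of the two adjacent intervals.

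On such an interval all piece lengths are affine in $g$. So $H$ can change slope only where some prefix of the sorted pieces has total length exactly $1-\bar\tau g$. These are $2n$ linear equations, and we ignore any that holds identically. Prefix sums give each solution, and the value of $H$ there, in constant time. Comparing the solutions inside the interval with its endpoints finds the largest maximizer. ∎

### B.3. Proofs in Section 5

**Proof of Lemma 3.** Choose a computable integer function $f$ such that, with the constants belonging to $K=9r^2$,
$$f(r)\ge\max\{r+G,\ 2/\delta,\ mG/\varepsilon\}.$$
Let $K_0=1$, and obtain $K_{j+1}$ from $K_j$ by applying $f$ a total of $3K_j+1$ times. Let $A_j$ be the set of points of mass at least $1/K_j$, so that $|A_j|\le3K_j$. Let $B_j$ be the $K_j$-neighborhood of $A_j$. The sets $B_j$ increase, so some $j<1/\varepsilon$ has $\nu(B_{j+1}\setminus B_j)\le3\varepsilon$.

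The $r$-neighborhood of $A_j$ has at most $3K_j$ components, that is, maximal intervals. Their number does not increase with $r$. Hence one of the radii $r=K_j,f(K_j),\dots,f^{(3K_j)}(K_j)$ gives the same number of components as $f(r)$. Put $K=9r^2$, which is at most $K^*:=9K_{1/\varepsilon}^2$.

Take the components of the $r$-neighborhood as the narrow levels. Together they contain at most $3K_j(2r+1)\le K$ points. Let $U$ be the complement of the $f(r)$-neighborhood. The narrow levels are at distance at least $G$ from one another and from $U$.

Put into $Z$ all points of $B_{j+1}$ outside the narrow levels. They have mass at most $3\varepsilon$. Every other point outside the narrow levels lies in $U$ and has mass less than $1/K_{j+1}\le1/f(r)\le\delta/2$.

Within the convex hull of the support, $U$ consists of at most $K+1$ intervals. Split them greedily into at most $K+1+6/\delta$ intervals, each of mass at most $\delta$ outside $Z$. Move the top $G$ points of each interval, or all its points if there are fewer, into $Z$. This adds mass at most $mG/f(r)\le\varepsilon$. The remaining intervals are the thin levels. ∎

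**Proof of Proposition 1.** We use induction on $h$. For $h=0$, take an idle block of length $u_0$, with $L=u_0$ and $V=0$.

Let $h\ge1$, and write $u=u_{h-1}$, $b=b_{h-1}$ and $\kappa=\kappa_{h-1}\ge1$. Call a queue or job *resident* if its patience level is $h$. A resident is *small* if its size level is below $h$, and *large* otherwise. The definitions give three facts:

- Every job of size level $h$ has a length that is a multiple of $u$ and lies between $u/\eta$ and $b_h$.
- Every small resident queue $j$ has $\theta_j\ge u/\eta\ge3u/\varepsilon$.
- $b\le\gamma u$ and $u\le b_h\le\gamma u_h$, where $\gamma=2^{2-G}/(\varepsilon\eta)$.

A quantity is *negligible* against $u$ if it is at most $c\sqrt\gamma\,u$, with $c$ depending only on $\varepsilon$ and $K$. We use the same term for $u_h$. The proof involves finitely many such bounds, all explicit. We fix $G$ so large that each has $c\sqrt\gamma\le\xi$.

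The *grid* is the set of multiples of $\zeta=\xi u/\Delta$ in $[0,3u]$. A nonnegative integer is *short* if it has at most $1+\log_2(1/\xi)$ significant binary digits. Rounding up to a short integer costs a factor of at most $1+\xi$. There are polynomially many short integers of polynomial bit length.

*Step 1: Slots.* A *slot* is specified by a listed $(h-1)$-module, with certificate $(d',L',V')$, and two grid vectors $z,e$ indexed by the classes below level $h$. It runs this module on two groups of jobs.

The first group consists of small resident jobs. In each class $c$, their load will have mean at most $z_c+\zeta$ and a standard deviation negligible against $u$.

The second group is taken from the input of the $h$-module being built. In each class $c$, the slot takes jobs until their load reaches $e_c$ or none remain. It thus takes at most $e_c+b$.

The lower module's randomness is independent of its input. By Definition 2, the expected length of the slot is at most its *price*
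$$\pi=L'+\|(z+e-d')^+\|_1+2\xi u .$$
Each slot has length at least $u$ and ends with idle time $b$. By Lemma 2(ii), the rewards $R_{h-1}$ of different slots add.

In both constructions below, unused input jobs are appended at the end, followed by idle time $b_h$. These appended jobs account for the term $\|(y-d)^+\|_1$ in Definition 2.

*Step 2: Construction for a thin level.* Put $k_1=2k_0/(\varepsilon\xi)$ and $k_2=2k_1+k_0$. For a job of length $p$ at a resident queue $j$, let
$$a(p)=\min\{(p-\tau_j)/\rho_j,\ p-\tau_j+\theta_j\}$$
be its largest possible credit.

A *plan* for $j$ is a multiset of at most $k_2$ jobs together with a period $P$. The period is a power of two in $[k_1\tau_j/(3u),\,2k_1n\tau_j/u]$. Let $\bar a$ be the sum of $a(p)$ over the multiset. The plan's value is $w_j\min\{\bar a/P,u\}$, and its load is the load of the multiset divided by $P$.

To execute a nonempty plan, place its jobs on the real line with period $P$, each followed by a gap $Pa(p)/\bar a$. Shift this pattern by a uniform phase in $[0,P)$, independently for each queue. It suffices to draw the phase from the multiples of $1/k$, where $k$ is a common denominator of $P$ and the positions.

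Each job of the multiset generates an arithmetic progression. Its count in a half-open interval with integer endpoints has mean equal to the interval's length divided by $P$. The count takes at most two consecutive values, so its variance is at most its mean. Now consider the load of one class in such an interval. By Cauchy–Schwarz and independence across queues,
$$\text{variance}\le k_2\times(\text{longest job in the class})\times\text{mean}. \tag{B.2}$$

We enumerate a slot specification, two further grid numbers $z_*,e_*$ for the class of level $h$, and a short integer $Q\le2u_h/u$ with $Q(u+z_*+e_*)\ge u_h$. We select plans by Lemma 5 with budget $(z,z_*)$.

The module runs $Q$ slots, numbered from $0$. Consider a resident job with position $t\in[0,Q)$. If it is small, it is given to slot $\lfloor t\rfloor$. If it is large, it is placed just before that slot, in order of position.

Let $X$ be the total length of the large resident jobs, and let $y_*$ be that of the input jobs of size level $h$. After the slots, append those input jobs and idle time $(Qz_*-X)^++(Qe_*-y_*)^+$. The output has length at least $Q(u+z_*+e_*)\ge u_h$.

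By (B.2), the requirement of Step 1 holds and $\operatorname{Var}X\le8k_2b_hu_h$. So $\sqrt{\operatorname{Var}X}+b_h$ is negligible against $u_h$. We claim the certificate
$$d=Q(e,e_*),\qquad L=Q(\pi+z_*+e_*+\zeta)+\xi u_h,\qquad V=Q\big(V'+(1-\varepsilon)\Psi\big),$$
where $\Psi$ is the total value of the plans. The length bound follows from $\mathbb E\max\{X,Qz_*\}\le Q(z_*+\zeta)+\sqrt{\operatorname{Var}X}$.

For the reward, give each job of queue $j$ the credit $a(p)\min\{1,uP/\bar a\}$. This is at most $u$ times the gap that follows the job. The expected total credit is $Q\min\{\bar a/P,u\}$. It remains to check (1).

- Let $j$ be large, and take two jobs at positions $t<t'$. At least $t'-t-1$ slots lie between them, and the first job has length at least $u$. Their starts are thus at least $u(t'-t)$ apart. This covers the credits from the first job up to, but excluding, the last. The last credit is at most that job's on-time plus $\theta_j$. So (1) holds.
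- Let $j$ be small. Its jobs in slots $s,\dots,s'$ have total credit at most $(s'-s+1)u+b+\theta_j$. A run of jobs starting in slot $s$ and ending in slot $s'$ spans at least $(s'-s-1)u$. So (1) is violated by at most $3u\le\varepsilon\theta_j$, and it holds after the credits are multiplied by $1-\varepsilon$.

*Step 3: Analysis for a thin level.* Let $\omega$ be admissible, with length $T$. Let $T_*$ be the total length of its jobs of size level $h$. Replace each such job by idle time $b$. This gives an admissible $(h-1)$-word $\omega'$, of length $T'$ say. By Lemma 2(ii), $R_{h-1}(\omega')=R_{h-1}(\omega)$. Admissibility and $b\le\xi u$ give
$$T'\le T\le T'+T_*\le(1+\xi)T,\qquad T_*\le\varepsilon T'. \tag{B.3}$$
Let $(d',L',V')$ be the certificate supplied by induction for $\omega'$, and put $\phi=u/T'$. Then $\phi T\le(1+\varepsilon)u$.

For a resident queue $j$, let $x_p$ be $\phi$ times the number of its jobs of length $p$ in $\omega$. Since $\omega$ ends with idle time $b_h\ge\theta_j$, we have $F_j(\omega)\le T$. Therefore
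$$\phi F_j(\omega)\le(1+\varepsilon)\min\Big\{\sum_px_pa(p),\ u\Big\}.$$
Put $\hat x_j=\sum_px_p+u/(n\tau_j)$, which is at most $3u/\tau_j$. Let $P$ be the power of two in $[k_1/\hat x_j,2k_1/\hat x_j)$, and take $\lceil x_pP\rceil$ jobs of each length $p$. This is a plan of value at least $\phi w_jF_j(\omega)/(1+\varepsilon)$.

The rounding adds load at most $k_0(2\tau_j/\varepsilon)/P\le\xi\tau_j\hat x_j$. Summed over $j$, this is at most $\xi(\phi T+u)\le3\xi u$.

Let $(z,z_*)$ be the total load of these plans, and let $(e,e_*)$ be $\phi\operatorname{ext}(\omega)$, both rounded up to the grid. The external jobs of $\omega'$ are the small resident jobs and the lower-class external jobs of $\omega$. Hence $\|(z+e-d')^+\|_1=O(\xi u)$, and
$$\pi\le\kappa u+O(\xi u),\qquad \phi T_*\le z_*+e_*\le\phi T_*+O(\xi u).$$

Let $Q$ be $u_h/(\phi T)$ rounded up to a short integer. This costs a factor $1+O(\xi)$, because $u$ is negligible against $u_h$. By (B.3), $Q\le2u_h/u$ and
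$$Q(u+z_*+e_*)\ge u_h(T'+T_*)/T\ge u_h .$$
So this candidate is enumerated, and Lemma 5 finds plans at least as valuable as ours.

Since $Q\phi\ge u_h/T$ and $(1-\varepsilon)/(1+\varepsilon)\ge1-2\varepsilon$, the first two inequalities of (3) hold. Finally, (B.3) gives
$$L\le(1+O(\xi))\frac{u_h}{T}(\kappa T'+T_*)+\xi u_h\le(1+O(\xi))\kappa u_h .$$

*Step 4: Construction for a narrow level.* Here $b_h\le\eta Nu$. A *frame* has $N$ cells of nominal length $u$. Each cell is a slot or part of a *block*, and a block holds one job of size level $h$.

The *shape* of a frame records whether each cell is a slot, starts a block for a resident job, starts a block for an external job, or continues a block. There are at most $4^N$ shapes. We index slots by their cell numbers.

Fix a shape and a small resident queue $j$. For a nonnegative array $k=(k_{s,p})$, indexed by slots and job lengths, define
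$$\Phi_j(k)=\max\Big\{\sum_sa_s:\ 0\le a_s\le\sum_pk_{s,p}\frac{p-\tau_j}{\rho_j},\quad \sum_{s_1\le s\le s_2}a_s\le(s_2-s_1+1)u+\theta_j\ \ (s_1\le s_2)\Big\}.$$
This function is concave and nondecreasing in $k$. A *plan* for $j$ is an array of short integers at most $4u/\tau_j$. It gives $k_{s,p}$ jobs of length $p$ to slot $s$. Its value is $w_j\Phi_j(k)$, and its load is indexed by slots and classes.

A frame is specified by a shape, a large resident job of the right length for each resident block, and a specification for each slot. Plans are selected by Lemma 5, with the slots' vectors $z$ as the budget. Each external block receives an input job of its length, or stays idle if none remains. The frame is followed by idle time $b_h$. We attach three quantities to it:

- $d_S$ consists of the sum of the slots' vectors $e$ and, at level $h$, the total lengths of the external blocks by class.
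- $L_S$ is the sum of the slot prices, the block lengths and $b_h$.
- $V_S$ is the sum of the slots' values $V'$, the reward of the large resident jobs in the nominal frame, and $1-\varepsilon$ times the value of the plans.

The frame earns at least $V_S$ in expectation. For large residents this follows from Lemma 2(i), since slots have length at least $u$. For a small resident, divide $a_s$ among its jobs in slot $s$. As in Step 2, (1) is violated by at most $2u\le\varepsilon\theta_j$, which the factor $1-\varepsilon$ repairs.

A module chooses a set of shapes. For each chosen shape $S$, it takes one frame specification and a short multiplicity $Q_S\le2u_h/u$, subject to $\sum_SQ_SNu\ge u_h$. It runs these frames in succession. Their rewards add by Lemma 2(ii), so
$$(d,L,V)=\sum_SQ_S(d_S,L_S,V_S)+(0,b_h,0)$$
is a certificate. We list all such modules.

*Step 5: Analysis for a narrow level.* Let $\omega$ be admissible, with length $T$. Repeating $\omega$ preserves admissibility and the right-hand sides of (3). We may therefore take $T$ as large as we wish.

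Cut each maximal run of lower-level jobs and idle time into pieces of length at most $u-b$, all but the last of length at least $u-2b$. Pad each piece with idle time to form a slot of length $u$. There are at most $1+\eta T/u$ runs, so the length grows by a factor $1+O(\eta)$.

Next cut the word into frames without splitting any job, and complete each frame with idle slots. Every frame except the last needs at most $b_h\le\eta Nu$ of padding. The number $n_F$ of frames thus satisfies $T\le n_FNu\le(1+O(\eta))T$.

For each shape that occurs, add $\lceil\eta n_F/4^N\rceil$ entirely idle frames and count them as having that shape. Let $n_S$ be the resulting number of frames of shape $S$. For large $T$,
$$T\le\sum_Sn_SNu\le(1+O(\eta))T. \tag{B.4}$$
By Lemma 2, $R_h(\omega)$ is at most the sum of the resident rewards of the individual frames and the rewards $R_{h-1}$ of the individual slots.

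Fix a shape $S$ that occurs. We specify one frame that matches the average of its $n_S$ frames.

*(a) Lower modules.* For each slot $s$, concatenate its contents over these frames. This gives an $(h-1)$-word of length $n_Su$, ending with idle time $b$, in which the rewards $R_{h-1}$ of the pieces add.

Its idle time is at least $\eta n_Fu/4^N\ge T/\Lambda$. Its jobs of any thin level have total length at most $\delta_hT$. Since $\delta_{h-1}=\Lambda\delta_h$, the word is admissible.

Induction now gives a module with $L'\le\kappa u$. Its $d'$ is at least the average load of the small resident and external jobs in slot $s$. Its $V'$ is at least $1-2\varepsilon$ times the average of $R_{h-1}$ in that slot.

*(b) Large residents.* Copy the large resident jobs from the frame of shape $S$ in which they earn the most.

*(c) Small residents.* Each frame gives queue $j$ an integer array $k$, and $\Phi_j(k)$ is at least the value of $F_j$ on that frame. Let $X_j$ be the set of the resulting pairs (load, value). These pairs have dimension at most $N\Delta+1$.

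Apply the Shapley–Folkman lemma to the sum over $j$ of the average pairs. Each queue receives a single array, except for at most $N\Delta+1$ queues, which receive convex combinations. For each exception, take the corresponding combination of arrays and round every entry up. By concavity and monotonicity of $\Phi_j$, the value does not decrease. The load of each slot grows by at most $(N\Delta+1)k_0b$, which is negligible against $u$. Finally, round all entries up to short integers.

*(d) Budgets.* In each slot, let $z$ be the load of these plans and let $e$ be the average external load, both rounded up to the grid. Then $\|(z+e-d')^+\|_1=O(\xi u)$, and Lemma 5 finds plans at least as valuable as ours.

This frame has $L_S\le(1+O(\eta))\kappa Nu$. Its $d_S$ is at least the average external load of the frames of shape $S$. Its $V_S$ is at least $1-2\varepsilon$ times their average contribution to the above bound on $R_h(\omega)$.

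Let $Q_S$ be $n_Su_h/T$ rounded up to a short integer. The quantity $4^NNu$ is negligible against $u_h$, so (B.4) gives
$$u_h\le\sum_SQ_SNu\le(1+O(\eta))u_h .$$
The module is therefore listed, and it satisfies (3).

*Step 6: Running time.* In both constructions, a candidate is determined by boundedly many choices. Each choice is a lower module, a job, a shape, a grid number or a short integer of polynomial bit length. Every queue has polynomially many plans, whose values are computed directly or by linear programming. Lemma 5 is applied in bounded dimension.

The list for level $h$ is thus computed in time polynomial in the input length and the size of the previous list. There are at most $m$ levels, and $m$ is bounded in terms of $\varepsilon$. ∎

**Proof of Theorem 2.** Take a long word $\omega_0$ from Lemma 4, and define $\nu$ as follows. Each queue places its fraction of the length $|\omega_0|$ at its size scale. It also places its fraction of $R(\omega_0)$ at each of its two scales. The total mass is at most $3$.

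Apply Lemma 3, and replace by idle time all jobs of queues that have a scale in $Z$. This loses at most a fraction $4\varepsilon$ of the reward. Append idle time $\varepsilon|\omega_0|$, which exceeds $b_{\bar h}$ when $\omega_0$ is long.

The jobs of each thin level now have total length at most $\delta|\omega_0|$, and $\delta/\varepsilon\le\delta_{\bar h}$. The result is therefore an admissible $\bar h$-word, and all its jobs are internal. Algorithm 1 tries this level system, so Proposition 1 gives
$$v=V/L\ge(1-O(\varepsilon))\,\mathrm{OPT}.$$
The range of scales has length linear in the input length, and a level system has boundedly many endpoints. Hence only polynomially many systems are tried.

The selected module is described by a tree of boundedly many modules. Draw the phases of each thin module in this tree once per top-level run. The input of a module depends only on phases at higher levels, so all certificates remain valid by linearity of expectation. The seed is uniform on a finite set and has polynomially many bits.

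Concatenate the outputs for all seeds. By Lemma 2(ii), the resulting word has a ratio of reward to length of at least $V/L$. Lemma 2(iii) turns it into a periodic schedule.

To generate this word, store each collection of jobs by its multiplicities. Every module is then a loop with counters of polynomial bit length, and the recursion has bounded depth. ∎

**Proof of Theorem 3.** Given positive integers $\tau_i\le a_i$, let $A=\max_ia_i$ and set
$$r_i=\lambda_i=1,\qquad\mu_i=2A(A+1),\qquad\theta_i=a_i+\tfrac12 .$$
Call a sequence of queue indices *valid* if, for each $i$, every run of entries different from $i$ has total switchover time at most $a_i-\tau_i$.

*Claim 1. If an infinite valid sequence exists, then $\mathrm{OPT}=n$.*

Give every visit the on-time $1/(2A)$. Successive visits to $i$ then start at most $a_i+a_i/(2A)\le\theta_i$ apart. Credit each visit after the first with the time since the previous one started. These credits satisfy (1), because $\ell/\rho_i=A+1$.

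*Claim 2. If no valid sequence has $B$ entries, then $\mathrm{OPT}\le n-1/\big(2(B+2)(2A+1)\big)$.*

We show that every window of length $(B+2)(2A+1)$ contains, for some $i$, an interval of length $a_i+1$ during which queue $i$ is off. Customers arriving in the first half unit of that interval balk, which proves the claim.

If some queue is on for $A+1$ consecutive time units of the window, take any other queue as $i$. Otherwise the window contains $B$ consecutive complete visits that begin at least $A$ after its left end. Among them is a run avoiding some $i$ with total switchover time at least $a_i-\tau_i+1$. Queue $i$ is also off during the $\tau_i$ time units before this run.

(i) Take all $\tau_i=1$. Infinite valid sequences are exactly pinwheel schedules for $(a_i)$. Deciding their existence is PSPACE-complete for an explicit list of binary deadlines (Fotakis et al. 2026, Theorem 1.1). If none exists, König's lemma bounds the length of valid sequences. Claims 1 and 2 complete the reduction.

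(ii) The 3-Partition problem gives $3k$ integers in $(Z/4,Z/2)$ with sum $kZ$, and asks whether they split into $k$ groups of sum $Z$. It is strongly NP-complete (Garey and Johnson 1979).

For each integer, create a queue with that switchover time and with $a_i=A=2kZ$. Add a queue $0$ with $\tau_0=Z$ and $a_0=2Z$. Then $\sum_i\tau_i/a_i=1$ and $\sum_i\tau_i\le A$. Given a partition, alternating queue $0$ with the groups yields an infinite valid sequence.

Conversely, take a valid sequence with $8A^3$ entries. Lay it out so that each entry $i$ lasts $\tau_i$, and let $T\ge8A^3$ be its total duration. Suppose $i$ occurs $n_i$ times. The gaps between its successive starts are integers at most $a_i$. Call a gap *deficient* if it is smaller than $a_i$, and let $e_i$ be the number of such gaps. Then
$$T\le(n_i+1)a_i-e_i .$$
Multiply by $\tau_i/a_i$ and sum over $i$. Since $\sum_in_i\tau_i=T$, we get $\sum_ie_i\tau_i/a_i\le A$, and hence $\sum_ie_i\le A^2$.

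The interval $[A,T-A]$ contains at least $4A^2-1$ consecutive windows of length $2A$. Each deficient gap meets at most two of them, so some window meets none. In that window, queue $0$ starts at times $t,t+2Z,\dots,t+A$ for some $t$. Every other queue starts exactly once in $[t,t+A)$. These entries fill $k$ spaces of length $Z$, which gives a partition.

Thus $\mathrm{OPT}=n$ on yes-instances and $\mathrm{OPT}\le n-\Omega(A^{-4})$ on no-instances. A fully polynomial scheme would solve 3-Partition in pseudopolynomial time.

(iii) For some $c>0$, it is NP-hard to approximate the shortest tour length $\Theta^*$ within a factor $1+c$ when distances lie in $\{1,2\}$ (Papadimitriou and Yannakakis 1993, Arora et al. 1998). Use these distances as switchover times. Lemma 1 is unaffected, since it concerns only the on-times of one queue.

For an integer $\Theta\in[n,2n]$, take all $\theta_i=\Theta+\frac12$ and the rates above with $A=2n$. If $\Theta\ge\Theta^*$, then $\mathrm{OPT}=n$, as in Claim 1.

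A customer arriving at time $t$ is served only if her queue is on at some point of $[t,t+\theta_i]$. So if $\mathrm{OPT}\ge(1-\varepsilon)n$, some window of this length meets on-times of at least $(1-\varepsilon)n$ queues. Completing the server's walk in that window to a tour gives $\Theta^*\le\Theta+2\varepsilon n+2$.

Take the least $\Theta$ for which an approximation scheme returns at least $(1-\varepsilon)n$. It satisfies $\Theta\le\Theta^*\le\Theta+2\varepsilon n+2$. For small $\varepsilon$ and large $n$, this approximates $\Theta^*$ within $1+c$. ∎

**Proof of Theorem 4.** (i) Take a long word whose reward rate is close to $\mathrm{OPT}$. Keep the two queues that earn the most, and replace all other visits by idle time. This retains a fraction at least $2/n$ of the reward.

Append idle time $\max_i\theta_i$ and apply Lemma 2(iii). Then merge successive visits to the same queue, which only enlarges its set of on-times. The schedule now alternates between two queues or stays at one. Hence $\mathrm{CYC}\ge2\,\mathrm{OPT}/n$.

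For tightness, let $M$ be a large integer and set
$$r_i=\lambda_i=1,\qquad\mu_i=M,\qquad\tau_i=M^{2i},\qquad\theta_i=M^{2i+1}.$$
Let $\omega_0$ be an idle block of length $M$. Let $\omega_i$ be the visit $(i,M^{2i})$ followed by $M^2-2M$ copies of $\omega_{i-1}$. Then $|\omega_i|=\theta_i$.

When $\omega_n$ is repeated, visits to $i$ start at least $\theta_i$ apart, so each can receive the credit $\theta_i$. Copies of $\omega_i$ fill a fraction $(1-2/M)^{n-i}$ of the time. Thus $\mathrm{OPT}\ge n(1-2/M)^n$.

In a cyclic schedule on any subset, let $i$ be the largest index used. The visit frequency is at most $1/\tau_i$. By (2), every other queue $j$ has share at most $x_j+1/M+o(1)$. Since $\sum_jx_j\le1$, we obtain $\mathrm{CYC}\le2+n/M$. Now let $M\to\infty$.

(ii) For small $\sigma>0$, take $\lambda_i=1$, $\mu_i=1/\sigma$ and
$$r=(3,3,3,1),\qquad\tau=(0,3,2,\sigma),\qquad\theta=(4,8,\sigma^2,\sigma^2).$$
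Repeat the visits $(1,4\sigma),(2,8\sigma),(4,1),(1,4\sigma),(3,2)$. The credits $4,8,1,4,2$ are feasible, so
$$\mathrm{OPT}\ge\frac{55}{8+17\sigma}=6+\frac78-O(\sigma).$$

Now suppose the server stays beyond clearance at no more than one queue. Then some $i\in\{3,4\}$ is always served at its full rate when on, so $s_i=x_i/\sigma$. We omit terms that vanish as $t\to\infty$. By (2) and $g_i\le1/\tau_i$, we have $s_i=O(\sigma)$.

If $i=3$, then (2) gives
$$s_4\le1-x_2-3g_2+O(\sigma)\le1-\tfrac38s_2+O(\sigma).$$
The reward is then at most $6+\frac58+O(\sigma)$.

If $i=4$, consider a maximal interval outside the visits to queue $2$. Suppose it has length $f$ and contains $k$ visits to queue $3$, with total on-time $y\le f-2k$.

An off period of length $v$ at queue $j$ loses a mass at least $(v-\theta_j)^+$. Queue $2$ therefore loses at least $e_2=(f-5)^+$ because of this interval, and queue $1$ loses at least $e_1=(y-2k)^+$.

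If $k=1$, then $y\le\min\{f-2,2\}+e_1$. If $k\ge2$, then $f\ge4$ and $y\le1+e_2$. In all cases,
$$y\le\tfrac27(f+3)+e_1+e_2 .$$
Summing over the intervals gives $x_3\le\frac27+(1-s_1)+(1-s_2)$. Since $s_3\le x_3+O(\sigma)$, the reward is at most $6+\frac67+O(\sigma)$.

For small fixed $\sigma$, both bounds are strictly below $\mathrm{OPT}$. ∎
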